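\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ver}{\operatorname{ver}}
\newcommand{\HH}{\mathbb H}
\newcommand{\wt}{\widetilde}

\title[Short Inflations and Jungreis' Theorem]{Short Inflations and Jungreis' Theorem in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

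\begin{document}

\begin{abstract}
A theorem of Jungreis says that a compact hyperbolic $n$-manifold $M$, $n\geq 3$, with non-empty totally geodesic boundary has simplicial volume $\|M\|>\Vol(M)/v_n$. Bucher, Frigerio, and Pagliantini showed that for $n\geq 4$ the difference is at least a fixed multiple of the volume of $\partial M$, leaving the case $n=3$ open. We settle this case. The linear bound is false: there are 3-manifolds with boundary of genus three for which the difference tends to zero. In its place we prove that $\|M\|-\Vol(M)/v_3\geq \Area(\partial M)^2/(50\Vol(M))$, which is sharp up to the constant. It follows that $\Vol(M_i)/\|M_i\|\to v_3$ if and only if $\Area(\partial M_i)/\Vol(M_i)\to 0$.
\end{abstract}
\maketitle

\section{Introduction}

The simplicial volume $\|M\|$ of a compact oriented manifold is the infimum of the $\ell^1$-norms of the real singular cycles representing $[M,\partial M]$. Gromov \cite{Gromov} and Thurston \cite{Thurston} proved that a closed hyperbolic $n$-manifold has $\|M\|=\Vol(M)/v_n$, where $v_n$ is the volume of the regular ideal $n$-simplex. Totally geodesic boundary destroys this equality. In that setting Jungreis \cite{Jungreis} showed that $\|M\|>\Vol(M)/v_n$ for $n\geq 3$ (see also Kuessner \cite{Kuessner}). In the other direction, Frigerio and Pagliantini \cite{FP} showed that $\Vol(M)/\|M\|$ is close to $v_n$ whenever $\Vol(\partial M)/\Vol(M)$ is small.

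Jungreis' argument gives no estimate of the gap. Bucher, Frigerio, and Pagliantini (Theorem 1 of \cite{BFP2}) found for each $n\geq 4$ a constant $\eta_n>0$ such that
\begin{equation}\label{eq:linear}
\frac{\|M\|}{\Vol(M)}\geq \frac1{v_n}+\eta_n\frac{\Vol(\partial M)}{\Vol(M)},
\end{equation}
and deduced the converse of the theorem of Frigerio and Pagliantini in those dimensions. Both statements are false for $n=2$, and both were left open for $n=3$. The difficulty in dimension three is that regular ideal tetrahedra tile $\HH^3$, so a cycle need not lose any volume around an edge. Write
$$e(M)=\frac{\|M\|}{\Vol(M)}-\frac1{v_3},\qquad \rho(M)=\frac{\Area(\partial M)}{\Vol(M)}.$$
The previous three-dimensional estimates are $\|M\|\geq\frac54\|\partial M\|$ from \cite{BFP1}, and a lower bound in \cite{BFP2} by a weighted average of $\Vol(M)/v_3$ and $\frac74\|\partial M\|$. These improve on Jungreis' theorem only when $\rho(M)>4\pi/(7v_3)\approx1.77$. We show that \eqref{eq:linear} fails for $n=3$, that the correct lower bound for $e$ is quadratic in $\rho$, and that the converse of the theorem of Frigerio and Pagliantini nevertheless holds.

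Our starting point is Bryant's construction \cite{Bryant} of ideal triangulations in which a fiber is spun-normal. Bryant moves between ideal triangulations and triangulations with material boundary using the inflation and crushing operations of Jaco and Rubinstein \cite{JR03,JR14}. The tetrahedra added by an inflation are sorted by how they meet the boundary, and the inflation is then \textit{shortened} until almost none remain. We carry out these steps for cycles with real coefficients. Section \ref{Sec:2} sets up such cycles and bounds the volume lost by an irregular ideal tetrahedron.

Section \ref{Sec:3} contains the technical results. Subsection \ref{sec:crush} sorts the simplices of a cycle into the four kinds found in an inflation, and bounds the number of three of them. Subsection \ref{sec:links} supplies a further ingredient: a cochain, built from directions in the vertex links, which detects $\partial M$ but whose coboundary vanishes on every regular ideal tetrahedron. Subsection \ref{sec:short} shows that an ideal triangulation with annular vertex links has arbitrarily short inflations:

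\begin{restate}{Theorem \ref{short}}
If $M$ has an annular ideal triangulation with $t$ tetrahedra, then $\|M\|\leq t$.
\end{restate}

\noindent The averaging in its proof is a form of Gromov's amenability argument \cite{Gromov}. For torus boundary, related results are due to Frigerio and Moraschini \cite{FM} and to Frigerio, Grammatica, and Martelli \cite{FGM}, who also use inflations to build efficient cycles.

Section \ref{Sec:4} turns these results into inequalities. The first main theorem is the lower bound.

\begin{restate}{Theorem \ref{main1}}
Let $M$ be a compact hyperbolic 3-manifold with non-empty totally geodesic boundary. Then
$$\|M\|\,\big(v_3\|M\|-\Vol(M)\big)\geq \tfrac{9}{32}\|\partial M\|^2,\qquad e(M)\geq\tfrac1{50}\rho(M)^2,\qquad \|M\|\geq\tfrac74\|\partial M\|.$$
\end{restate}

\begin{restate}{Corollary \ref{cor:seq}}
For a sequence $M_i$ of such manifolds, $\Vol(M_i)/\|M_i\|\to v_3$ if and only if $\rho(M_i)\to0$.
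\end{restate}

Section \ref{Sec:5} builds an explicit family from regular ideal tetrahedra. This gives the second main theorem, after which we close with some questions.

\begin{restate}{Theorem \ref{main2}}
For each $n\geq4$ there is a compact hyperbolic 3-manifold $M_n$ with totally geodesic boundary of area $8\pi$ such that
$$\frac{9}{5n}\leq v_3\|M_n\|-\Vol(M_n)\leq\frac{20\pi^2v_3}{n}.$$
Moreover $\rho(M_n)\to0$ and $e(M_n)\leq4\rho(M_n)^2$. Hence \eqref{eq:linear} holds for no $\eta_3>0$, and the exponent $2$ in Theorem \ref{main1} cannot be lowered.
\end{restate}

\section{Fundamental Cycles and Ideal Tetrahedra}\label{Sec:2}

Throughout, $M$ is a compact, connected, oriented hyperbolic 3-manifold with non-empty totally geodesic boundary. The non-orientable case of Theorem \ref{main1} and Corollary \ref{cor:seq} follows by passing to the orientation cover, since every quantity involved is multiplicative under finite covers. Recall that $\|\partial M\|=-2\chi(\partial M)=\Area(\partial M)/\pi$.

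The group $\Gamma=\pi_1(M)$ is torsion-free and acts freely on the universal cover $\wt M$, a convex subset of $\HH^3$. We write $X=\partial\wt M$. The components of $X$ are the \textit{boundary planes}, and they carry the boundary orientation. Since $M$ is compact, two boundary planes are a positive distance apart. They therefore have a unique common perpendicular, and their closures in $\overline{\HH^3}$ are disjoint. The boundary plane containing $x\in X$ is denoted by $B_x$.

\subsection{Material Cycles}

For a $\Gamma$-invariant set $Y\subset\overline{\HH^3}$, let $\wt C_k(Y)$ be the real vector space generated by the \textit{simplices} $[y_0,\dots,y_k]$ with $y_i\in Y$, where permuting the vertices multiplies a simplex by the sign of the permutation. In particular a simplex with a repeated vertex is zero. With the usual boundary map this is an acyclic complex. Let $C_*(Y)$ be the quotient in which $\Gamma$-translates are identified. We write a chain in $C_*(Y)$ as $z=\sum a_i\Delta_i$, with at most one simplex from each orbit, and put $\|z\|=\sum|a_i|$. A simplex is \textit{peripheral} if its vertices lie in the closure $\overline B$ of one boundary plane. A chain is peripheral if all its simplices are.

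Let $D$ be either the singular complex of $\wt M$ or some $\wt C_*(Y)$ with $Y\subset\wt M$. Let $D'$ be either the singular complex of $\wt M$ or some $\wt C_*(Y')$ with $Y'\supset X$. A linear map $D\to D'$ \textit{respects planes} if, for each boundary plane $B$, it takes chains supported in $\overline B$ to chains supported in $\overline B$. A chain map is \textit{admissible} if it is $\Gamma$-equivariant, preserves the augmentation, and respects planes. The next lemma is the usual acyclic carrier argument.

\begin{lemma}\label{carrier}
Any two admissible chain maps $D\to D'$ are related by a $\Gamma$-equivariant chain homotopy that respects planes.
\end{lemma}

\begin{proof}
No non-trivial element of $\Gamma$ preserves a non-empty finite subset of $\wt M$. So $D$ is a complex of free $\mathbb R\Gamma$-modules with a basis of simplices. The complex $D'$ is acyclic, and so is its subcomplex supported in $\overline B$ for each $B$. Define the homotopy on basis elements by induction on the degree, choosing its value in that subcomplex whenever the basis element is supported in $B$.
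\end{proof}

There are admissible maps in both directions between $\wt C_*(X)$ and the singular complex of $\wt M$. The map $\str$ sends $[x_0,\dots,x_k]$ to the signed average of the $(k+1)!$ straight singular simplices with these vertices. Given any equivariant function $r\colon\wt M\to X$ that is the identity on $X$, the map $\ver_r$ sends a singular simplex with vertices $p_0,\dots,p_k$ to $[r(p_0),\dots,r(p_k)]$. Both maps descend to the quotients by $\Gamma$, where they do not increase norms.

We call $z\in C_3(X)$ a \textit{material cycle} if $\partial z$ is peripheral and $\str(z)$ represents $[M,\partial M]$. Applying Lemma \ref{carrier} to $\str\circ\ver_r$ and the identity, we see that $\ver_r$ takes singular fundamental cycles to material cycles. Therefore
\begin{equation}\label{eq:inf}
\|M\|=\inf\{\|z\| : z\text{ is a material cycle}\}.
\end{equation}

Let $\Vol(\Delta)$ be the signed volume of the convex hull of a 3-simplex $\Delta$. For a peripheral 2-simplex $\sigma$, let $\Area(\sigma)$ be the signed area of its convex hull. Ideal vertices are allowed in both cases. These functions are $\Gamma$-invariant cocycles, the second on the subcomplex of peripheral chains. Integrating over $\str(z)$ and its boundary gives, for each material cycle,
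\begin{equation}\label{eq:total}
\Vol(z)=\Vol(M),\qquad \Area(\partial z)=\pi\|\partial M\|.
\end{equation}

\subsection{Spinning and Skew}

Let $z$ be a material cycle, and let $V(z)\subset X$ be the set of all $\Gamma$-translates of the vertices of its simplices. A \textit{spinning} of $z$ is an equivariant function $\xi\colon X\to\partial\HH^3$, injective on $V(z)$, such that $\xi(x)$ lies on the circle at infinity of $B_x$ for every $x$. Spinnings exist. Indeed, $\Gamma$ is countable and $V(z)$ consists of finitely many orbits, so representatives of these orbits can be sent to points that have trivial stabilizers and lie in distinct orbits.

For a peripheral triangle $\sigma$ with three distinct ideal vertices, put $\Or(\sigma)=\Area(\sigma)/\pi=\pm1$. This records the cyclic order of the vertices on the oriented circle at infinity.

\begin{lemma}\label{spin}
If $\xi$ is a spinning of a material cycle $z$, then $\Vol(\xi z)=\Vol(M)$ and $\Or(\xi\partial z)=\|\partial M\|$.
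\end{lemma}

\begin{proof}
Both $\xi$ and the inclusion induce admissible maps $\wt C_*(X)\to\wt C_*(\overline{\HH^3})$. Lemma \ref{carrier} gives $\xi z-z=\partial Hz+H\partial z$ with $H\partial z$ peripheral. Peripheral simplices have no volume, so $\Vol(\xi z)=\Vol(z)$. Taking boundaries gives $\xi\partial z-\partial z=\partial H\partial z$, so $\Area(\xi\partial z)=\Area(\partial z)$. Now use \eqref{eq:total}.
\end{proof}

Let $\Delta$ have four distinct ideal vertices. If one of them is placed at $\infty$ in the upper half-space model, the other three span a Euclidean triangle in $\mathbb C$, the \textit{link} of that vertex. Its angles $\alpha,\beta,\gamma$ do not depend on the choice of vertex, and they are $\pi,0,0$ when $\Delta$ is flat. By \cite{Milnor},
$$|\Vol(\Delta)|=\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma),\qquad \Lambda(\theta)=-\int_0^\theta\log|2\sin s|\,ds,$$
and $v_3=3\Lambda(\pi/3)=1.0149\ldots$ Let $u_1,u_2,u_3\in\mathbb C$ be the unit vectors along the sides of a link, traversed cyclically. We define the \textit{skew} of $\Delta$ to be $\tau(\Delta)=|u_1+u_2+u_3|$. The angles between the $u_i$ are the exterior angles of the link, so
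$$\tau(\Delta)^2=3-2(\cos\alpha+\cos\beta+\cos\gamma).$$
Thus the skew can be computed at any vertex, and it is zero when $\Delta$ is regular.

\begin{lemma}\label{skew}
If $\Delta$ has four distinct ideal vertices, then $|\Vol(\Delta)|\leq v_3-\frac12\tau(\Delta)^2$.
\end{lemma}

\begin{proof}
Put $g(\theta)=\Lambda(\theta)-\cos\theta$. Then $|\Vol(\Delta)|+\frac12\tau(\Delta)^2$ is the value of the continuous function $G=\frac32+g(\alpha)+g(\beta)+g(\gamma)$ on the compact triangle $\{\alpha,\beta,\gamma\geq0,\ \alpha+\beta+\gamma=\pi\}$. If one angle is zero, the other two are supplementary and $G=\frac12$. At an interior critical point we have $g'(\alpha)=g'(\beta)=g'(\gamma)$. Now $g'(\theta)=\sin\theta-\log(2\sin\theta)$, and $s-\log(2s)$ is strictly decreasing on $(0,1]$. Hence $\sin\alpha=\sin\beta=\sin\gamma$, and the link is equilateral by the law of sines. At that point $G=v_3>\frac12$, so $v_3$ is the maximum of $G$.
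\end{proof}

\section{Crushing and Inflating Cycles}\label{Sec:3}

\subsection{Crushing Material Cycles}\label{sec:crush}

The boundary planes partition the four vertices of a non-peripheral simplex in $C_3(X)$. Borrowing the names used for inflations in \cite{JR14,Bryant}, we call the simplex \textit{ideal}, \textit{band}, \textit{crossing}, or \textit{branch-point} according as the parts have sizes $(1,1,1,1)$, $(2,1,1)$, $(2,2)$, or $(3,1)$. If each boundary plane is crushed to a point, a simplex of the first kind survives, one of the second kind becomes a face, and the others become edges. For a material cycle $z=\sum a_i\Delta_i$, let $t_{\rm id}(z)$, $t_{\rm band}(z)$, and $t_{\rm br}(z)$ be the sums of the $|a_i|$ over the ideal, band, and branch-point simplices.

\begin{proposition}\label{count}
Every material cycle $z$ satisfies
$$t_{\rm br}(z)\geq\|\partial M\|,\qquad t_{\rm band}(z)\geq\tfrac12\|\partial M\|,\qquad t_{\rm id}(z)\geq\tfrac14\|\partial M\|.$$
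\end{proposition}

\begin{proof}
For a boundary plane $B$, let $p_B\colon X\to B$ be the identity on $B$, and let it crush every other boundary plane to the foot of its common perpendicular with $B$. Put $A_B[x,y,w]=\Area[p_Bx,p_By,p_Bw]$. This is a cocycle on $\wt C_*(X)$, and $|A_B|\leq\pi$ on each simplex. For $j=1,2,3$, let $\omega_j(\sigma)$ be the sum of $A_B(\sigma)$ over those $B$ that contain at least $j$ vertices of the triangle $\sigma$. Each $\omega_j$ is $\Gamma$-invariant and agrees with $\Area$ on peripheral triangles. By \eqref{eq:total},
\begin{equation}\label{eq:omega}
\sum_i a_i\,\omega_j(\partial\Delta_i)=\pi\|\partial M\|.
\end{equation}

Suppose $B$ contains exactly $k$ vertices of $\Delta$, and consider its contribution to $\omega_j(\partial\Delta)$. If $k<j$, no face is counted. If $k>j$, every face is counted and the contribution is $A_B(\partial\Delta)=0$. So only planes with $k=j$ contribute, and the faces counted are those containing all $j$ of these vertices.

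\smallskip
\noindent\textbf{Case 1 ($j=3$).} Here $\Delta$ is a branch-point simplex and one face is counted. So $|\omega_3(\partial\Delta)|\leq\pi$.

\smallskip
\noindent\textbf{Case 2 ($j=2$).} If $\Delta=[x,x',y,w]$ with $x,x'\in B$, the contribution is $A_B[x,x',w]-A_B[x,x',y]$. For a crossing simplex $p_By=p_Bw$, and this vanishes. A band simplex has only one such $B$, so $|\omega_2(\partial\Delta)|\leq2\pi$.

\smallskip
\noindent\textbf{Case 3 ($j=1$).} Since $A_B(\partial\Delta)=0$, the contribution is $\pm A_B(\sigma)$, where $\sigma$ is the face opposite the vertex in $B$. This vanishes if two vertices of $\sigma$ share a plane. So only ideal simplices contribute, and for them $|\omega_1(\partial\Delta)|\leq4\pi$.

\smallskip
Substituting these bounds in \eqref{eq:omega} gives the three inequalities.
\end{proof}

\subsection{Directions in the Vertex Links}\label{sec:links}

Proposition \ref{count} does not force any loss of volume, since a simplex of any kind may be nearly regular. To find such a loss we measure the direction of each edge of each vertex link against the boundary plane through that vertex.

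\begin{proposition}\label{totalskew}
Let $z=\sum a_i\Delta_i$ be a material cycle and let $\xi$ be a spinning of $z$. Then
$$\sum_i|a_i|\,\tau(\xi\Delta_i)\geq\tfrac34\|\partial M\|.$$
\end{proposition}

\begin{proof}
Fix $x\in V(z)$. Choose orientation-preserving upper half-space coordinates in which $\xi(x)=\infty$ and the oriented circle at infinity of $B_x$ is $\mathbb R\cup\{\infty\}$, traversed in the increasing direction. These coordinates are unique up to maps $\zeta\mapsto a\zeta+b$ with $a>0$ and $b\in\mathbb R$. So for distinct $y,w\in V(z)\setminus\{x\}$, the unit complex number
$$u_x(y,w)=\frac{\xi(w)-\xi(y)}{|\xi(w)-\xi(y)|}$$
is well defined. It satisfies $u_x(w,y)=-u_x(y,w)$, and it is unchanged when an element of $\Gamma$ is applied to all of $x,y,w$. Hence
$$\phi[x,y,w]=u_x(y,w)+u_y(w,x)+u_w(x,y)$$
defines a linear map $\phi\colon C_2(V(z))\to\mathbb C$.

Suppose $x,y,w$ lie on one boundary plane. In the coordinates at $x$, the points $\xi(y)$ and $\xi(w)$ are real. Thus $u_x(y,w)=\pm1$, with the positive sign exactly when $(\xi(x),\xi(y),\xi(w))$ is positively ordered on the circle. The same holds at $y$ and at $w$, so $\phi[x,y,w]=3\Or(\xi[x,y,w])$. By Lemma \ref{spin},
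\begin{equation}\label{eq:phi}
\sum_ia_i\,\phi(\partial\Delta_i)=\phi(\partial z)=3\|\partial M\|.
\end{equation}

Now let $\Delta=[x_0,x_1,x_2,x_3]$ be a simplex of $z$. Then $\phi(\partial\Delta)$ is a sum of twelve terms, three based at each vertex. Those based at $x_0$ add up to
$$-\big(u_{x_0}(x_1,x_2)+u_{x_0}(x_2,x_3)+u_{x_0}(x_3,x_1)\big).$$
The three summands are the unit vectors along the sides of the link of $\xi(x_0)$ in $\xi\Delta$, so this number has modulus $\tau(\xi\Delta)$. By symmetry the same is true at the other three vertices. Hence $|\phi(\partial\Delta)|\leq4\tau(\xi\Delta)$, and the result follows from \eqref{eq:phi}.
\end{proof}

\subsection{Short Inflations}\label{sec:short}

An \textit{annular ideal triangulation} of $M$ is a description of $M$, up to homeomorphism, as a union of truncated tetrahedra with some of their hexagonal faces glued in pairs, such that the triangular faces form disjoint $\pi_1$-injective annuli in $\partial M$. The rest of $\partial M$ consists of the unglued hexagons.

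An inflation in the sense of \cite{JR14} cuts each vertex link into a disc along a graph called a frame, and inserts new tetrahedra along that frame. An annulus is cut into a disc by a single arc, however long the annulus is. So the universal cover of each annulus needs to be cut only once in every $m$ periods. Averaging over the position of the cuts restores equivariance, and leaves the inserted simplices with total weight $O(1/m)$.

\begin{theorem}\label{short}
If $M$ has an annular ideal triangulation with $t$ tetrahedra, then $\|M\|\leq t$.
\end{theorem}

\begin{proof}
Lift the cell decomposition to $\wt M$ and let $V\subset X$ be its vertex set. We call the components of the preimage of the annuli \textit{strips}. Each strip lies in one boundary plane and has infinite cyclic stabilizer. Each point of $V$ lies on exactly one strip.

We first build one material cycle. Divide each hexagon of $M$ into four triangles without adding vertices. The boundary of each truncated tetrahedron $T$ then consists of $20$ triangles. Choose a lift of $T$, let $c_T\in\wt C_2(V)$ be its oriented boundary, and let $z_T\in\wt C_3(V)$ be the cone on $c_T$ from one of its vertices. Coning each $T$ from an interior point gives a triangulation of $M$, and so a singular fundamental cycle. Choose $r$ to send the lifts of these interior points to the chosen cone vertices. Then $\ver_r$ takes that cycle to $z_0=\sum_Tz_T$, so $z_0$ is a material cycle.

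Next we define a height function $h\colon V\to\mathbb Z$. In each annulus choose a vertex, and call its lifts \textit{base vertices}. Choose one strip over the annulus and a generator $g$ of its stabilizer, and define $h$ on this strip so that $h(gx)=h(x)+1$. Transport $h$ to each of the other strips over the annulus by one element of $\Gamma$. Then each strip has exactly one base vertex at each height, and for $g'\in\Gamma$ the function $h\circ g'-h$ is constant on each strip. As there are finitely many orbits of triangular faces, there is a number $d$ such that the heights of the vertices of any triangular face differ by at most $d$.

Fix $m\geq1$. For each strip $L$ choose a residue $k_L\in\mathbb Z/m$, uniformly and independently. For $x\in V\cap L$, let $f(x)$ be the highest base vertex of $L$ whose height is at most $h(x)$ and is congruent to $k_L$. The distribution of the random function $f\colon V\to V$ is invariant under conjugation by $\Gamma$. Define
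$$F[x_0,\dots,x_k]=\mathbb E\,[f(x_0),\dots,f(x_k)],$$
which is an average of finitely many simplices. Then $F$ is an admissible chain map $\wt C_*(V)\to\wt C_*(X)$. Comparing it with the inclusion by Lemma \ref{carrier}, we find that $F(z_0)$ is a material cycle.

It remains to estimate $\|F(z_T)\|$. Suppose $f$ is constant on the vertices of each of the four triangular faces of the lift of $T$, with values $y_0,\dots,y_3$. Then $f$ sends those faces to zero. It sends the four triangles of a hexagon to a multiple of one simplex $[y_i,y_j,y_k]$, and comparing boundaries shows that the multiple is $\pm1$, with the sign given by the orientation of the hexagon. So $f(c_T)=\pm\partial[y_0,y_1,y_2,y_3]$. The cone on this cycle from one of the $y_i$ is $f(z_T)=\pm[y_0,y_1,y_2,y_3]$, which has norm at most $1$.

The probability that $f$ is not constant on the vertices of a given triangular face is at most $d/m$, and $\|f(z_T)\|\leq20$ in every case. Hence $\|F(z_0)\|\leq t(1+80d/m)$. Let $m\to\infty$ and apply \eqref{eq:inf}.
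\end{proof}

\section{The Inequalities}\label{Sec:4}

We begin with the lower bounds, which hold for every $M$. We then give an upper bound for manifolds assembled from regular ideal tetrahedra.

\begin{theorem}\label{main1}
Let $M$ be a compact hyperbolic 3-manifold with non-empty totally geodesic boundary. Then
$$\|M\|\,\big(v_3\|M\|-\Vol(M)\big)\geq \tfrac{9}{32}\|\partial M\|^2,\qquad e(M)\geq\tfrac1{50}\rho(M)^2,\qquad \|M\|\geq\tfrac74\|\partial M\|.$$
\end{theorem}

\begin{proof}
Let $z=\sum a_i\Delta_i$ be a material cycle, let $\xi$ be a spinning of $z$, and put $\tau_i=\tau(\xi\Delta_i)$. By Lemmas \ref{skew} and \ref{spin},
$$\sum_i|a_i|\tau_i^2\leq2\sum_i|a_i|\big(v_3-|\Vol(\xi\Delta_i)|\big)\leq2\big(v_3\|z\|-\Vol(M)\big).$$
Proposition \ref{totalskew} and the Cauchy--Schwarz inequality now give
$$\tfrac9{16}\|\partial M\|^2\leq\Big(\sum_i|a_i|\tau_i\Big)^2\leq\|z\|\sum_i|a_i|\tau_i^2\leq2\|z\|\big(v_3\|z\|-\Vol(M)\big).$$
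The first inequality follows from \eqref{eq:inf}.

Write $e=e(M)$ and $\rho=\rho(M)$. The first inequality shows that $e>0$, and after division by $\Vol(M)^2$ it reads
\begin{equation}\label{eq:erho}
e\,(1+v_3e)\geq\frac{9\rho^2}{32\pi^2}.
\end{equation}
Miyamoto \cite{Miyamoto} proved that $\Vol(M)\geq\frac{v_8}{4\pi}\Area(\partial M)$, where $v_8=3.66\ldots$ is the volume of the regular ideal octahedron. So $\rho<4$. If $e\geq\frac8{25}$, it follows that $e>\rho^2/50$. If $e<\frac8{25}$, then $1+v_3e<\frac43$, and \eqref{eq:erho} gives $e\geq27\rho^2/(128\pi^2)>\rho^2/50$.

For the third inequality, add the three bounds of Proposition \ref{count} and apply \eqref{eq:inf}.
\end{proof}

The proof does not use Jungreis' theorem, so it also reproves that theorem in dimension three.

\begin{corollary}\label{cor:seq}
Let $M_i$ be a sequence of compact hyperbolic 3-manifolds with non-empty totally geodesic boundary. Then $\Vol(M_i)/\|M_i\|\to v_3$ if and only if $\rho(M_i)\to0$.
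\end{corollary}

\begin{proof}
If $\Vol(M_i)/\|M_i\|\to v_3$, then $e(M_i)\to0$, and $\rho(M_i)\to0$ by Theorem \ref{main1}. Conversely, the main theorem of \cite{FP} provides for each $\varepsilon>0$ a $k>0$ such that $\rho(M)\leq k$ implies $\Vol(M)/\|M\|\geq v_3-\varepsilon$. Since $\Vol(M)/\|M\|<v_3$ always, this completes the proof.
\end{proof}

For the upper bound we need to estimate the volume lost in a Dehn filling. The following is due to Futer, Kalfagianni, and Purcell. We state it with the geometrization theorem taken into account.

\begin{theorem}[Theorem 1.1 in \cite{FKP}]\label{fkp}
Let $W$ be a complete, finite-volume hyperbolic 3-manifold. Choose disjoint horoball neighborhoods of some of its cusps, and a slope on the boundary of each. If the shortest of these slopes has length $\ell>2\pi$, then the manifold obtained by Dehn filling along them is hyperbolic, and has volume at least $(1-4\pi^2/\ell^2)^{3/2}\Vol(W)$.
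\end{theorem}

A \textit{regular block} is a connected oriented manifold $N$ obtained from finitely many regular ideal tetrahedra by gluing some of their faces isometrically in pairs, so that interior edges have degree six, boundary edges have degree three, and every vertex link is an annulus.

A regular ideal tetrahedron has four mutually tangent horospherical cross-sections that are equilateral triangles of side one. In a regular block these triangles fit together, and make each vertex link a flat annulus with geodesic boundary. Such an annulus is the product of a circle and an interval, and we call the length of the interval its \textit{width}. The \textit{truncation} of $N$ is the compact manifold obtained by removing small open neighborhoods of the cusps.

\begin{theorem}\label{block}
Let $N$ be a regular block with $t$ tetrahedra, all of whose vertex links have width at least $w>\pi$. Then its truncation $M$ admits a hyperbolic structure with totally geodesic boundary, and
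$$\Big(1-\frac{\pi^2}{w^2}\Big)^{3/2}\,t\ \leq\ \frac{\Vol(M)}{v_3}\ <\ \|M\|\ \leq\ t.$$
\end{theorem}

\begin{proof}
Let $W$ be the double of $N$ along its unglued faces. It consists of $2t$ regular ideal tetrahedra, and all of its edges have degree six. The unit triangles form closed horospherical tori, one for each annulus, so $W$ is a complete hyperbolic manifold of volume $2tv_3$. These tori bound horoball neighborhoods with disjoint interiors. On each torus take the slope obtained by doubling an arc that crosses the annulus perpendicularly. It is a closed geodesic of length at least $2w$.

Let $DM$ be the double of $M$ along its whole boundary. Each annulus $A\subset\partial M$ has a solid torus neighborhood $A\times[-1,1]$ in $DM$, whose meridian is the double of an arc crossing $A$. The complement of these solid tori is homeomorphic to $W$. So $DM$ is the Dehn filling of $W$ along the chosen slopes. Apply Theorem \ref{fkp} to slightly smaller horoball neighborhoods and pass to the limit. We find that $DM$ is hyperbolic, with volume at least $(1-\pi^2/w^2)^{3/2}\cdot2tv_3$.

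Since $DM$ is closed and hyperbolic, $M$ contains no essential sphere, disc, annulus, or torus. By Thurston's hyperbolization theorem \cite{Thurston82}, $M$ is hyperbolic with totally geodesic boundary, and $\Vol(DM)=2\Vol(M)$ by Mostow rigidity. This proves the first inequality. The second follows from Theorem \ref{main1}. Finally, each annulus is essential in a cusp torus of $W$, and is therefore $\pi_1$-injective in $M$. So the truncated tetrahedra form an annular ideal triangulation of $M$, and the third inequality is Theorem \ref{short}.
\end{proof}

\section{Examples and Questions}\label{Sec:5}

To apply Theorem \ref{block} we need regular blocks all of whose vertex links are wide. We obtain them by stacking copies of a single block with ten tetrahedra.

\begin{example}\label{ex:stack}
Regard $S^3$ as the boundary of a 4-simplex with vertices $1,\dots,5$. Every vertex has valence four, so the 1-skeleton is a cycle modulo two. Linking number with this cycle defines a double cover of $S^3$ branched over the 1-skeleton. The cover has ten tetrahedra, and every edge has degree six. Each vertex link is the double cover of the boundary of a tetrahedron branched over its four vertices, which is a torus with eight triangles. Remove the vertices and make the tetrahedra regular ideal. The result is an oriented hyperbolic manifold $N$ with five cusps, whose cusp tori have area $2\sqrt3$. (This is a well-known description of the complement of the minimally twisted five-chain link; see \cite{DT}.)

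Let $P$ and $Q$ be the preimages in $N$ of the triangles $123$ and $345$. Each consists of two ideal triangles glued along their three edges, with three tetrahedra on either side at every edge. So $P$ and $Q$ are embedded, two-sided, totally geodesic thrice-punctured spheres. They are disjoint, because the triangles $123$ and $345$ share only a vertex.

The surface $P$ meets each of the cusp tori $1,2,3$ in one simple closed geodesic of length two, and $Q$ does the same in the cusp tori $3,4,5$. Hence $S=P\cup Q$ cuts each of the tori $1,2,4,5$ into one annulus of width $\sqrt3$. It cuts torus $3$ into two annuli of total width $\sqrt3$. Each of these contains a unit triangle with a side on its boundary, so each has width $\sqrt3/2$. Choose a transverse orientation of $P$, and then choose that of $Q$ so that the two parallel curves in torus $3$ are co-oriented in the same direction.

Cut $N$ along $S$ to obtain $N_1$. Its boundary consists of two copies $S_\pm=P_\pm\cup Q_\pm$ of $S$. By the choice of transverse orientations, each of the six annuli runs from $S_-$ to $S_+$. The annulus at cusp $1$ joins $P_-$ to $P_+$, and the annulus at cusp $5$ joins $Q_-$ to $Q_+$, so $N_1$ is connected.

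Now take $n$ copies of $N_1$, and glue $S_+$ in each copy to $S_-$ in the next by the identity of $S$. The result is a regular block $N_n$ with $10n$ tetrahedra. It has six vertex links, each a concatenation of $n$ annuli and so of width at least $\sqrt3n/2$. Let $M_n$ be its truncation. Then $\partial M_n$ is a union of four pairs of pants and six annuli, so $\chi(\partial M_n)=-4$. When $n$ is odd, one of the annuli at cusp $3$ joins $P_-$ to $Q_+$, and $\partial M_n$ is a connected surface of genus three.
\end{example}

\begin{theorem}\label{main2}
For each $n\geq4$, the manifold $M_n$ is hyperbolic with totally geodesic boundary of area $8\pi$, and
$$\frac{9}{5n}\leq v_3\|M_n\|-\Vol(M_n)\leq\frac{20\pi^2v_3}{n}.$$
Moreover $\rho(M_n)\to0$ and $e(M_n)\leq4\rho(M_n)^2$. Hence \eqref{eq:linear} holds for no $\eta_3>0$, and the exponent $2$ in Theorem \ref{main1} cannot be lowered.
\end{theorem}

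\begin{proof}
For $n\geq4$ we have $\sqrt3n/2>\pi$, so Theorem \ref{block} applies with $t=10n$ and $w=\sqrt3n/2$. Since $\chi(\partial M_n)=-4$, the boundary has area $8\pi$ and $\|\partial M_n\|=8$. Using $(1-s)^{3/2}\geq1-\frac32s$ for $0\leq s\leq1$, we obtain
\begin{equation}\label{eq:sandwich}
10n-\frac{20\pi^2}{n}\leq\frac{\Vol(M_n)}{v_3}<\|M_n\|\leq10n.
\end{equation}
This gives the upper bound. The lower bound comes from Theorem \ref{main1}:
$$v_3\|M_n\|-\Vol(M_n)\geq\frac{9}{32}\cdot\frac{64}{\|M_n\|}\geq\frac9{5n}.$$
By \eqref{eq:sandwich}, $\Vol(M_n)\to\infty$, so $\rho(M_n)=8\pi/\Vol(M_n)\to0$. Again by \eqref{eq:sandwich},
$$e(M_n)\leq\frac{20\pi^2}{n\Vol(M_n)}=\frac{5\Vol(M_n)}{16n}\,\rho(M_n)^2\leq\frac{25v_3}{8}\,\rho(M_n)^2\leq4\rho(M_n)^2.$$
It follows that $e(M_n)/\rho(M_n)^a\to0$ for every $a<2$. The case $a=1$ shows that \eqref{eq:linear} fails in dimension three.
\end{proof}

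\begin{remark}
A lower bound on the lengths of closed geodesics does not restore \eqref{eq:linear}. Both $e$ and $\rho$ are unchanged in finite covers, and by residual finiteness each $M_n$ has finite covers whose shortest closed geodesic is as long as we please.
\end{remark}

\begin{example}
When the boundary is large, the third inequality of Theorem \ref{main1} is the strongest. For boundary of genus $g$ it gives $\|M\|\geq7(g-1)$, in place of the bound $5(g-1)$ from \cite{BFP1}. The smallest compact hyperbolic 3-manifolds with totally geodesic boundary have $g=2$ and volume about $6.452$ \cite{KM}. For these Jungreis' theorem gives $\|M\|>6.35$, the estimate of \cite{BFP2} gives about $6.46$, and Theorem \ref{main1} gives $\|M\|\geq7$.
\end{example}

\subsection{Questions}

Our results determine the order of the least possible value of $e$ in terms of $\rho$, but not the best constant. By \eqref{eq:erho}, Corollary \ref{cor:seq}, and the proof of Theorem \ref{main2}, the number below lies between $9/(32\pi^2)$ and $25v_3/8$.

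\begin{question}
What is the limit inferior of $e(M)/\rho(M)^2$ as $\rho(M)\to0$? Is it approached by truncations of regular blocks?
\end{question}

Proposition \ref{count} says nothing about crossing simplices, although inflations generally contain them.

\begin{question}
Is $7/4$ the infimum of $\|M\|/\|\partial M\|$ over compact hyperbolic 3-manifolds with totally geodesic boundary, or do crossing simplices force a larger constant?
\end{question}

\end{document}
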